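# A Short Proof of the Bernstein-von Mises Theorem for Multivariate Medians and Quantiles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhattacharya and Ghosal proved a Bernstein-von Mises theorem for the multivariate $\ell_1$-median under a Dirichlet process prior. Their theorem concerns the $\ell_p$-norm with an integer $p\ge2$, or with any $1<p<\infty$ in the plane. We give a short proof that evaluates the subgradient inequality at a single random point and applies the law of large numbers. It uses neither empirical process theory nor the convexity lemma, and it has no separate consistency step. The sample median and the posterior median are handled together. The proof covers every dimension $k\ge2$ and every real $1<p<\infty$ under the original hypotheses, including distributions whose Hessian has infinite entries. It also applies to multivariate quantiles.

**Keywords:** Bayesian bootstrap, Dirichlet process, Geometric quantile, Multivariate median, Subgradient inequality.

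## 1. Introduction

The median of a set of real numbers minimizes the sum of the distances to them, and this description makes sense in any dimension. Fix $k\ge2$ and $1<p<\infty$, let $\|x\|_p=(\sum_{j=1}^k|x_j|^p)^{1/p}$, and write $\mu f=\int f\,d\mu$. The $\ell_1$-median of a finite measure $\mu$ on $\mathbb R^k$, with respect to the $\ell_p$-norm, is
$$
\theta(\mu)=\operatorname*{arg\,min}_{\theta\in\mathbb R^k}\ \mu\big(\|X-\theta\|_p-\|X\|_p\big).\tag{1.1}
$$
The empirical measure gives the sample median $\hat\theta_n$, called the spatial median when $p=2$. Brown [3] obtained its normal limit in the plane, and Chaudhuri [5] embedded it in a family of geometric quantiles.

Bhattacharya and Ghosal [1] placed a Dirichlet process prior on the distribution $P$ of the observations. They showed that the posterior law of $\sqrt n(\theta(P)-\hat\theta_n)$ has the same normal limit as the sampling law of $\sqrt n(\hat\theta_n-\theta_0)$, where $\theta_0$ is the true median. Their proof appeals to the bootstrap theorem for $Z$-estimators of Wellner and Zhan [16]. Checking its hypotheses takes a Vapnik-Chervonenkis argument, a Donsker theorem and two consistency proofs. The first of these requires $p$ to be an integer unless $k=2$.

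The shortest existing route we know is the theory of convex $M$-estimation of Haberman [8], Niemiro [13] and Hjort and Pollard [9]; see Brunel [4] for a recent account. Bose and Chatterjee [2] extended it to the weighted bootstrap, and Möttönen, Nordhausen and Oja [12] worked it out for the sample spatial median. It has four steps:

1. a second-order expansion of the population criterion;
2. a variance bound for the remainder at each fixed local parameter;
3. the convexity lemma, which turns pointwise convergence in probability into locally uniform convergence;
4. a comparison of the minimizers of two nearby functions.

For the $\ell_p$-norm, the first step already calls for an integrable bound on the difference quotients of the score at $\theta_0$. We obtain this bound for all $p$ from one algebraic identity. Once it is available, the second and third steps can be dropped, and the fourth reduces to one inequality at one point.

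The devices we use have earlier sources. Controlling a Taylor remainder by the law of large numbers goes back to Cramér [6]. Remainder bounds for Euclidean and Hilbert norms are used in [12] and by Romon [14], whose treatments of the sample median are the closest to ours. Inequality (2.2) below is the variational inequality associated with Minty [11]. Testing convexity on the segment from an approximate minimizer to the exact one is the idea of Lemma 2 of [9], and the self-normalized choice of the test point follows van de Geer [15]. Our contribution is to combine these into a direct proof of the posterior result, free of restrictions on $p$.

Section 2 fixes the notation. Section 3 states the theorem for the median and the expansion behind it, and Section 4 states the version for quantiles. Section 5 contains the proofs.

## 2. Background and Preliminaries

We write $\|\cdot\|$ for the Euclidean norm, $|\mu|$ for the total mass of a measure, and $\rightsquigarrow$ for weak convergence. A conditional law converges weakly *in $P_0$-probability* if its bounded Lipschitz distance from the limit tends to zero in probability. The symbols $O_P$ and $o_P$ refer to the joint law of all the variables involved. The criterion in (1.1) is continuous and tends to infinity with $\|\theta\|$ when $\mu\neq0$, so a minimizer exists. If there are several, any measurable choice will do.

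The observations $X_1,X_2,\dots$ are independent with true distribution $P_0$, and $\theta_0=\theta(P_0)$. The prior on $P$ is the Dirichlet process $\mathrm{DP}(\alpha)$, where $\alpha$ is any finite measure. The posterior is then $\mathrm{DP}(\alpha+\sum_{i\le n}\delta_{X_i})$ (Ferguson [7]).

Let $G\sim\mathrm{Gamma}(|\alpha|,1)$, $Q\sim\mathrm{DP}(\alpha)$ and the standard exponential variables $W_1,W_2,\dots$ be independent of one another and of the data. Put $\gamma=GQ$ and
$$
\mu_n=\frac1n\Big(\sum_{i=1}^nW_i\delta_{X_i}+\gamma\Big).\tag{2.1}
$$
Given the data, the masses that $n\mu_n$ assigns to the cells $A$ of a finite partition are independent gamma variables with shapes $\alpha(A)+\#\{i\le n:X_i\in A\}$. Hence $\mu_n/|\mu_n|$ has the posterior law of $P$. Rescaling a measure does not change its medians, so a posterior draw of $\theta(P)$ can be realized as a median of $\mu_n$.

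Let $\varphi(t)=|t|^{p-1}\operatorname{sign}(t)$. Define the score $\psi=(\psi_1,\dots,\psi_k)^T$ by
$$
\psi_j(x,\theta)=\varphi\Big(\frac{\theta_j-x_j}{\|\theta-x\|_p}\Big)\quad(\theta\ne x),\qquad \psi(x,x)=0 .
$$
Then $|\psi_j|\le1$. For $\theta\neq x$, the score is the gradient of the convex function $\theta\mapsto\|x-\theta\|_p$. Therefore
$$
\langle\psi(x,\theta),m-\theta\rangle\le\|x-m\|_p-\|x-\theta\|_p
$$
for every $m$, and this is also true when $\theta=x$. Integrating, we see that every median $m$ of $\mu$ satisfies
$$
\langle\mu\psi(\cdot,\theta),\,m-\theta\rangle\le0\qquad\text{for all }\theta\in\mathbb R^k.\tag{2.2}
$$
This is the only property of medians we use. In particular, a median is allowed to fall on an atom of $\mu$.

Suppose that no coordinate of $x-\theta_0$ vanishes, and put $s=(\theta_0-x)/\|\theta_0-x\|_p$. By the chain rule, $\psi(x,\cdot)$ is differentiable at $\theta_0$ with derivative
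$$
\dot\psi_x=\frac{p-1}{\|x-\theta_0\|_p}\Big[\operatorname{diag}\big(|s_1|^{p-2},\dots,|s_k|^{p-2}\big)-\psi(x,\theta_0)\psi(x,\theta_0)^T\Big].\tag{2.3}
$$
As in [1], let
$$
\dot\Psi_0=P_0\dot\psi_X,\qquad \Sigma_0=P_0\,\psi(X,\theta_0)\psi(X,\theta_0)^T .
$$

Under the conditions of Theorem 3.1, the matrix $\dot\Psi_0$ is finite and positive definite if $p\ge2$. If $p<2$, a diagonal entry may equal $+\infty$. Let $J$ be the set of indices of the finite diagonal entries. We take $\dot\Psi_0^{-1}$ to be the inverse of the $J\times J$ block, extended by zeros; Lemma 5.1 shows that it exists. This is the ordinary inverse whenever $\dot\Psi_0$ is finite.

## 3. Bernstein-von Mises theorem for the $\ell_1$-median

**Theorem 3.1.** *Let $k\ge2$ and $1<p<\infty$, and assume that*

*C1. $P_0$ has a locally bounded Lebesgue density;*

*C2. $\theta_0$ is the only median of $P_0$.*

*Then*

*(i) $\sqrt n(\hat\theta_n-\theta_0)\rightsquigarrow \mathrm N_k(0,\dot\Psi_0^{-1}\Sigma_0\dot\Psi_0^{-1})$;*

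*(ii) given $X_1,\dots,X_n$, $\ \sqrt n(\theta(P)-\hat\theta_n)\rightsquigarrow \mathrm N_k(0,\dot\Psi_0^{-1}\Sigma_0\dot\Psi_0^{-1})$ in $P_0$-probability.*

This contains Theorem 3.1 of [1], which treats integers $p\ge2$ and, when $k=2$, all $1<p<\infty$. Condition C2 follows from C1 (Kemperman [10]), and we use it only to name $\theta_0$. The affine-equivariant result in Theorem 4.1 of [1] follows as it does there. One conditions on the $k+1$ observations that define the transformation, applies the theorem to the remaining transformed observations, and maps back.

Infinite entries, which are not discussed in [1], do occur in the plane. Let $p<2$ and $X=(T,Ue^{-T^4})$, where $T$ is standard normal and $U$ is independent and uniform on $[-1,1]$. Then C1 and C2 hold, and $\theta_0=0$ by symmetry. However,
$$
|s_2|^{p-2}/\|X\|_p\ \ge\ e^{(2-p)T^4}(1+|T|)^{1-p},
$$
and the right side has infinite mean. In such a case the theorem says that the corresponding coordinate is estimated at a rate faster than $n^{-1/2}$.

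### 3.1. Linear expansion of a weighted median

Both parts of Theorem 3.1 come from the next result, applied once with constant weights and once with exponential weights.

**Theorem 3.2.** *Assume C1 and C2. Let $W_1,W_2,\dots$ be independent and identically distributed positive variables with mean one and finite variance, independent of the data. Let $\gamma$ be a random finite measure that does not depend on $n$, and let $m_n$ be a median of the measure $\mu_n$ in (2.1). Then*
$$
m_n-\theta_0=-\dot\Psi_0^{-1}\,\frac1n\sum_{i=1}^nW_i\,\psi(X_i,\theta_0)+o_P(n^{-1/2}).\tag{3.1}
$$

## 4. Bernstein-von Mises theorem for geometric quantiles

Let $1/p+1/q=1$ and $\|u\|_q<1$. Following [5] and [1], the $u$-quantile $Q_P(u)$ is the minimizer of
$$
\xi\mapsto P\big(\|X-\xi\|_p-\|X\|_p-\langle u,\xi\rangle\big).
$$
Write $\hat Q_n(u)$ for the sample quantile and $Q_0(u)$ for the true one. The score of this criterion is $\psi^{(u)}=\psi-u$. Define $\dot\Psi_0^{(u)}$ and its inverse as in Section 2, with $Q_0(u)$ in place of $\theta_0$, and put
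$$
\Sigma_{0;u,u'}=P_0\,\psi^{(u)}(X,Q_0(u))\,\psi^{(u')}(X,Q_0(u'))^T.
$$

**Theorem 4.1.** *Let $k\ge2$ and $1<p<\infty$, and let $u_1,\dots,u_M$ have $\ell_q$-norm less than one. Assume C1 and that each $Q_0(u_l)$ is unique. Let $V$ be the matrix with blocks*
$$
V_{jl}=\{\dot\Psi_0^{(u_j)}\}^{-1}\Sigma_{0;u_j,u_l}\{\dot\Psi_0^{(u_l)}\}^{-1},\qquad 1\le j,l\le M.
$$
*Then*

*(i) $\big(\sqrt n(\hat Q_n(u_l)-Q_0(u_l))\big)_{l\le M}\rightsquigarrow\mathrm N_{kM}(0,V)$;*

*(ii) given $X_1,\dots,X_n$, $\ \big(\sqrt n(Q_P(u_l)-\hat Q_n(u_l))\big)_{l\le M}\rightsquigarrow\mathrm N_{kM}(0,V)$ in $P_0$-probability.*

## 5. Proofs

### 5.1. Technical preliminaries

After a translation we may assume that $\theta_0=0$. We write $H=\dot\Psi_0$. By C1, we need only consider points $x$ with no zero coordinate.

**Lemma 5.1.**

*(a) $P_0\psi(\cdot,0)=0$ and $P_0\|X\|_p^{-1}<\infty$.*

*(b) The off-diagonal entries of $H$ are finite, and $j\in J$ if and only if $|s_j|^{p-2}/\|x\|_p$ is $P_0$-integrable. In particular, $H$ is finite if $p\ge2$.*

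*(c) The $J\times J$ block of $H$ is positive definite.*

*Proof.* (a) By (2.2), $\langle P_0\psi(\cdot,\varepsilon z),z\rangle\ge0$ for all $z\in\mathbb R^k$ and $\varepsilon>0$. Letting $\varepsilon\downarrow0$, bounded convergence gives $\langle P_0\psi(\cdot,0),z\rangle\ge0$ for all $z$, so $P_0\psi(\cdot,0)=0$. The second claim follows from C1, since $\|x\|_p^{-1}$ is Lebesgue integrable near the origin when $k\ge2$.

(b) This follows from (a), formula (2.3), and the bounds $|\psi_j|\le1$ and $|s_j|\le 1$.

(c) Let $z\ne0$ vanish outside $J$, and put $c=\langle\psi(x,0),z\rangle$. Since $\psi_j(x,0)=|s_j|^{p-2}s_j$ and $\sum_j|s_j|^p=1$,
$$
z^T\dot\psi_xz=\frac{p-1}{\|x\|_p}\sum_{j=1}^k|s_j|^{p-2}(z_j-cs_j)^2 .
$$
This is positive unless $x$ lies on the line spanned by $z$, which is a $P_0$-null set. $\square$

Next we compute the increment of the score. Let $v=(\theta-x)/\|\theta-x\|_p$, with $v=0$ if $\theta=x$, and let $\rho=\|\theta-x\|_p-\|x\|_p$. Subtracting $-x=\|x\|_p\,s$ from $\theta-x=(\|x\|_p+\rho)v$ gives $v-s=(\theta-\rho v)/\|x\|_p$. Let $d_j=d_j(x,\theta)\ge0$ be the slope of the chord of $\varphi$ between $s_j$ and $v_j$, taken to be $\varphi'(s_j)$ if they coincide. Then
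$$
\psi_j(x,\theta)-\psi_j(x,0)=\frac{d_j\,(\theta_j-\rho v_j)}{\|x\|_p},\qquad |\rho|\le\|\theta\|_p,\quad |v_j|\le1 .\tag{5.1}
$$

If $p\ge2$, then $d_j\le p-1$ by the mean value theorem. If $p<2$, then
$$
d_j\le2|s_j|^{p-2}\qquad\text{and}\qquad d_j|v_j|\le2 .\tag{5.2}
$$
Both bounds follow from $|\varphi(b)-\varphi(a)|\le2|a|^{p-2}|b-a|$ for $a\ne0$, applied with $a=s_j$ and with $a=v_j$. As $\varphi$ is multiplicative, it suffices to check this inequality for $a=1$. For $b\ge0$, the value $\varphi(b)$ lies between $1$ and $b$. For $b<0$, we have $1+|b|^{p-1}\le2(1+|b|)$.

**Lemma 5.2.** *Let $j\in J$ and*
$$
r_\delta(x)=\sup_{0<\|\theta\|_p<\delta}\frac{|\psi_j(x,\theta)-\psi_j(x,0)-(\dot\psi_x\theta)_j|}{\|\theta\|_p}.
$$
*Then $P_0r_\delta\to0$ as $\delta\downarrow0$.*

*Proof.* The supremum is measurable, since by continuity it may be restricted to rational $\theta$ and $\theta=x$. Differentiability gives $r_\delta(x)\to0$. By (5.1) and the bounds on $d_j$,
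$$
r_\delta(x)\le\frac{2\,(p+2|s_j|^{p-2})}{\|x\|_p}+\sum_{l=1}^k|(\dot\psi_x)_{jl}| .
$$
The right side is integrable by Lemma 5.1, so dominated convergence applies. $\square$

### 5.2. Proof of Theorem 3.2

Let $S_n=n^{-1}\sum_{i\le n}W_i\psi(X_i,0)$. The summands are independent, centered and square integrable, so $S_n=O_P(n^{-1/2})$. Put
$$
a_n=-H^{-1}S_n,\qquad \Delta_n=\sqrt n\,\|m_n-a_n\|,\qquad h_n=\frac{m_n-a_n}{2+\Delta_n},\qquad t_n=a_n+h_n .
$$
We must show that $\Delta_n=o_P(1)$. Since $\sqrt n\|h_n\|=\Delta_n/(2+\Delta_n)$, it suffices to show that $h_n=o_P(n^{-1/2})$.

Wherever $m_n$ lies, we have $\|h_n\|\le n^{-1/2}$, and hence $t_n=O_P(n^{-1/2})$. Moreover $m_n-t_n=(1+\Delta_n)h_n$. Thus (2.2) at the point $t_n$ gives
$$
\langle\mu_n\psi(\cdot,t_n),\,h_n\rangle\le0 .\tag{5.3}
$$

Fix $j\in J$. Put $\delta_n=n^{-1/4}$ and $H_n=n^{-1}\sum_{i\le n}W_i\dot\psi_{X_i}$. With probability tending to one, $\|t_n\|_p<\delta_n$, and then
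$$
\big|\mu_n\psi_j(\cdot,t_n)-S_{nj}-(H_nt_n)_j\big|\le\|t_n\|_p\,\frac1n\sum_{i=1}^nW_i\,r_{\delta_n}(X_i)+\frac{|\gamma|}n .
$$
The average on the right is nonnegative and has expectation $P_0r_{\delta_n}\to0$, so the right side is $o_P(n^{-1/2})$. The $j$th row of $H_n$ converges to that of $H$ by the law of large numbers. Since $S_{nj}+(Ha_n)_j=0$, we obtain
$$
\mu_n\psi_j(\cdot,t_n)=(Hh_n)_j+o_P(n^{-1/2}),\qquad j\in J.\tag{5.4}
$$

If $H$ is finite, (5.3) and (5.4) give $h_n^THh_n\le o_P(n^{-1})$. As $H$ is positive definite, $h_n=o_P(n^{-1/2})$. $\square$

*Proof when $H$ has an infinite entry.* Here $p<2$. For $j\notin J$ we have $a_{nj}=0$, so $t_{nj}=h_{nj}$. Also $n^{-1}\sum_{i\le n}W_i/\|X_i\|_p=O_P(1)$ by Lemma 5.1(a). Hence (5.1) and the second bound in (5.2) give
$$
\mu_n\psi_j(\cdot,t_n)=D_{nj}h_{nj}+O_P(n^{-1/2}),\qquad D_{nj}=\frac1n\sum_{i=1}^n\frac{W_i\,d_j(X_i,t_n)}{\|X_i\|_p}\ge0.\tag{5.5}
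$$

Let $g_\delta(x)=\inf_{\|\theta\|_p<\delta}d_j(x,\theta)/\|x\|_p$, which is measurable for the same reason as $r_\delta$. As $\delta\downarrow0$, it increases to $(p-1)|s_j|^{p-2}/\|x\|_p$, so $P_0g_\delta\uparrow\infty$ by Lemma 5.1(b). For fixed $\delta$, with probability tending to one, $D_{nj}$ is at least $n^{-1}\sum_{i\le n}W_ig_\delta(X_i)$, which converges to $P_0g_\delta$. Hence $D_{nj}\to\infty$ in probability.

Substituting (5.4) and (5.5) in (5.3) gives
$$
\sum_{j\notin J}D_{nj}h_{nj}^2+\sum_{j,l\in J}H_{jl}h_{nj}h_{nl}\ \le\ O_P(n^{-1/2})\sum_{j\notin J}|h_{nj}|+o_P(n^{-1}).
$$
Both sums on the left are nonnegative and the right side is $O_P(n^{-1})$. Therefore $h_{nj}=o_P(n^{-1/2})$ for $j\notin J$. The right side is then $o_P(n^{-1})$, and Lemma 5.1(c) gives $h_{nj}=o_P(n^{-1/2})$ for $j\in J$ as well. $\square$

### 5.3. Proof of Theorem 3.1

With $W_i=1$ and $\gamma=0$, we may take $m_n=\hat\theta_n$. Then (3.1) and the central limit theorem prove (i).

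Now take the exponential weights and the measure $\gamma$ of Section 2, so that $m_n$, given the data, has the posterior law of $\theta(P)$. Subtracting the two instances of (3.1) gives
$$
\sqrt n(m_n-\hat\theta_n)=-H^{-1}T_n+\varepsilon_n,\qquad T_n=\frac1{\sqrt n}\sum_{i=1}^n(W_i-1)\psi(X_i,0),
$$
where $\varepsilon_n=o_P(1)$.

Given the data, $T_n$ is a sum of independent centered vectors. Its conditional covariance $n^{-1}\sum_{i\le n}\psi(X_i,0)\psi(X_i,0)^T$ tends to $\Sigma_0$ almost surely. Because $\psi$ is bounded, the third absolute moments of its terms add up to $O(n^{-1/2})$. By Lyapunov's central limit theorem, the conditional law of $T_n$ converges to $\mathrm N_k(0,\Sigma_0)$ almost surely.

Adding $\varepsilon_n$ moves the conditional law of $-H^{-1}T_n$ by at most $\mathrm E[\min(2,\|\varepsilon_n\|)\mid X_1,\dots,X_n]$ in the bounded Lipschitz distance. The expectation of this bound tends to zero, which proves (ii). $\square$

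### 5.4. Proof of Theorem 4.1

A $u$-quantile satisfies (2.2) with $\psi^{(u)}=\psi-u$ in place of $\psi$. This score is bounded and has the same increments and derivative as $\psi$. After translating $Q_0(u)$ to the origin, the proof of Lemma 5.1(a) gives $P_0\psi^{(u)}(\cdot,0)=0$, and the rest of Section 5.1 is unchanged. Section 5.2 applies with the score $\psi^{(u)}$ and with $2|\gamma|/n$ in place of $|\gamma|/n$.

Thus (3.1) holds for the $u$-quantile of $\mu_n$, with $Q_0(u)$, $\psi^{(u)}$ and $\dot\Psi_0^{(u)}$ in place of $\theta_0$, $\psi$ and $\dot\Psi_0$. Stack these expansions for $u_1,\dots,u_M$. The vector $(\psi^{(u_l)}(X,Q_0(u_l)))_{l\le M}$ is bounded and centered, with covariance blocks $\Sigma_{0;u_j,u_l}$. Applying the two central limit theorems of Section 5.3 to it proves (i) and (ii). $\square$

## References

[1] Bhattacharya, I. and Ghosal, S. Bayesian inference on multivariate medians and quantiles. arXiv:1909.10110 (2019).

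[2] Bose, A. and Chatterjee, S. Generalized bootstrap for estimators of minimizers of convex functions. *J. Statist. Plann. Inference* 117 (2003), 225–239.

[3] Brown, B. M. Statistical uses of the spatial median. *J. Roy. Statist. Soc. Ser. B* 45 (1983), 25–30.

[4] Brunel, V.-E. Asymptotics of constrained $M$-estimation under convexity. arXiv:2511.04612 (2025).

[5] Chaudhuri, P. On a geometric notion of quantiles for multivariate data. *J. Amer. Statist. Assoc.* 91 (1996), 862–872.

[6] Cramér, H. *Mathematical Methods of Statistics*. Princeton University Press, 1946.

[7] Ferguson, T. S. A Bayesian analysis of some nonparametric problems. *Ann. Statist.* 1 (1973), 209–230.

[8] Haberman, S. J. Concavity and estimation. *Ann. Statist.* 17 (1989), 1631–1661.

[9] Hjort, N. L. and Pollard, D. Asymptotics for minimisers of convex processes. Preprint (1993), arXiv:1107.3806.

[10] Kemperman, J. H. B. The median of a finite measure on a Banach space. In *Statistical Data Analysis Based on the $L_1$-Norm and Related Methods*, North-Holland, 1987, 217–230.

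[11] Minty, G. J. Monotone (nonlinear) operators in Hilbert space. *Duke Math. J.* 29 (1962), 341–346.

[12] Möttönen, J., Nordhausen, K. and Oja, H. Asymptotic theory of the spatial median. *IMS Collections* 7 (2010), 182–193.

[13] Niemiro, W. Asymptotics for $M$-estimators defined by convex minimization. *Ann. Statist.* 20 (1992), 1514–1533.

[14] Romon, G. Statistical properties of approximate geometric quantiles in infinite-dimensional Banach spaces. arXiv:2211.00035 (2022).

[15] van de Geer, S. A. On non-asymptotic bounds for estimation in generalized linear models with highly correlated design. *IMS Lecture Notes Monogr. Ser.* 55 (2007), 121–134.

[16] Wellner, J. A. and Zhan, Y. Bootstrapping $Z$-estimators. Technical report, Department of Statistics, University of Washington, 1996.
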